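\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp Estimates for the Discrete Laguerre Operators]{Sharp Heat Semigroup and Eigenvalue Estimates\\ for the Discrete Laguerre Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute all $\ell^p\to\ell^q$ norms, $1\le p<q\le\infty$, of the Markovian heat semigroup of the discrete Laguerre operator with real parameter $\alpha\ge0$. They are attained at geometric sequences. On nonincreasing sequences the same formula holds for every $\alpha>-1$. We show that the semigroup is ultracontractive exactly when $\alpha\ge-1/2$, and we find its $\ell^1\to\ell^\infty$ norm for negative $\alpha$. Finally, we determine the optimal constants in the associated Sobolev and Cwikel--Lieb--Rozenblum inequalities, which solves a problem posed by Kostenko.
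\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $\alpha>-1$, the discrete Laguerre operator $H_\alpha$ is the Jacobi operator in $\ell^2(\Z_{\ge0})$ given by
\[
(H_\alpha u)_n=-\sqrt{n(n+\alpha)}\,u_{n-1}+(2n+1+\alpha)u_n-\sqrt{(n+1)(n+1+\alpha)}\,u_{n+1}.
\]
Conjugation by the square root of the weight $\mu(n)=(\alpha+1)_n/n!$ turns it into an operator $\wt H_\alpha$ in $\ell^2(\mu)$, and $T_t=\E^{-t\wt H_\alpha}$ is the semigroup of a linear birth-and-death process.

The operator $H_\alpha$ comes from noncommutative scalar field theory. Its dispersive estimates were studied in \cite{kt,kkt}, and Li \cite{li} recently found their sharp decay rate for all $\alpha>-1$. The heat semigroup was investigated by Kostenko \cite{kos}. He computed its kernel and proved \cite[Theorem 4.6]{kos} that
\be\label{eq:kos}
\|T_t\|_{\ell^1(\mu)\to\ell^\infty}=(1+t)^{-1-\alpha},\qquad t>0,\quad\alpha\ge0.
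\ee
For $\alpha<0$ he obtained only the inequality ``$\ge$'', and suggested that an upper bound of the same order might hold. From \eqref{eq:kos} he deduced a Sobolev inequality and a Cwikel--Lieb--Rozenblum (CLR) bound, and he posed the problem of finding their optimal constants \cite[Remark 5.5]{kos}. We extend \eqref{eq:kos} to all exponents, settle the case $\alpha<0$, and find both constants.

Section \ref{sec:II} collects what we need about $\wt H_\alpha$. In Section \ref{sec:III} we prove a family of sharp logarithmic Sobolev inequalities for its quadratic form (Theorem \ref{thm:LS}). The main tool is the concavity of entropy as a function of the real parameter $\alpha$.

Section \ref{sec:IV} is devoted to the semigroup. For $\alpha\ge0$ and $1\le p<q\le\infty$ we show that
\be\label{eq:main}
\|T_t\|_{\ell^p(\mu)\to\ell^q(\mu)}=\left(\max_{0\le z,w<1}\frac{(1-z^p)^{1/p}(1-w^{q'})^{1/q'}}{1-zw+t(1-z)(1-w)}\right)^{1+\alpha},
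\ee
where $1/q+1/q'=1$. For every $\alpha>-1$, the right-hand side is the norm on the cone of nonnegative nonincreasing sequences (Theorem \ref{thm:pq}). Without monotonicity, negative $\alpha$ behave differently (Theorems \ref{thm:neg} and \ref{thm:order}). If $\alpha<-1/2$, then all the norms in \eqref{eq:main} are infinite. If $-1/2\le\alpha<0$, then the identity in \eqref{eq:kos} holds exactly for
\[
t\ge\frac{|\alpha|}{2(1+\alpha)}.
\]
For smaller $t$ we also identify the $\ell^1\to\ell^\infty$ norm. It blows up like $t^\alpha$ as $t\to0$, so the upper bound suggested in \cite{kos} fails for every $\alpha<0$. For $-1/2\le\alpha<0$ and general $p<q$ we find the order of the norm, but not its exact value (Remark \ref{rem:open}).

In Section \ref{sec:V} we prove that for $\alpha>0$ the number of negative eigenvalues of $H_\alpha-V$, where $V$ is multiplication by a real sequence $v$, satisfies
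\be\label{eq:introCLR}
\kappa_-(H_\alpha-V)\le\frac{\Gamma(2\alpha+2)}{(\alpha(\alpha+1))^{\alpha+1}\,\Gamma(\alpha+1)}\sum_{n\ge0}(v_n^+)^{1+\alpha}\frac{(\alpha+1)_n}{n!}.
\ee
This constant is optimal (Theorem \ref{thm:CLR}). We obtain it from the sharp Sobolev inequality (Theorem \ref{thm:Sob}), which has no extremizers.

Let us indicate the closest earlier work. Formula \eqref{eq:main} is a discrete counterpart of the Gaussian extremality in Young's inequality \cite{bec,bl}. We derive it by Gross's method \cite{gro}, used with sharp constants as in \cite{cl}. For $\alpha=0$, $T_t$ describes the one-mode Gaussian noise channel on operators that are diagonal in the number basis. In that setting, geometric maximizers were found for the quantum-limited attenuator and amplifier by De Palma, Trevisan and Giovannetti \cite{dtg}; see \cite{bm} for recent multimode results. The case $\alpha=0$ of Theorem \ref{thm:LS} is essentially the diagonal case of an inequality of Beigi and Rahimi-Keshari \cite{br}, from whom we borrow the use of tail sums. Integer $\alpha$ can be reached from $\alpha=0$ by tensorization. The new point in \eqref{eq:main} is thus the treatment of arbitrary real $\alpha$. The continuous models for Section \ref{sec:V} are the inequalities of Bliss \cite{bli} and of Glaser, Martin, Grosse and Thirring \cite{gmgt}. Our proof is a discrete version of Bliss's method of fields of extremals.

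\subsection*{Notation}
Throughout, $\beta:=\alpha+1$. For $\gamma\ge0$ put $\mu_\gamma(n)=(\gamma)_n/n!$, where $(\gamma)_n$ is the Pochhammer symbol. Thus $\mu=\mu_\beta$, and $\mu_0$ is the unit mass at $0$. We write $\|u\|_p^p=\sum_n\mu(n)|u_n|^p$ and $\|u\|_\infty=\sup_n|u_n|$. The corresponding operator norms are $\|\cdot\|_{p\to q}$, and $\langle\cdot,\cdot\rangle$ is the inner product of $\ell^2(\mu)$. The indicator of $\{n\}$ is $\delta_n$, and $e_z=(z^n)_{n\ge0}$, so that $e_0=\delta_0$. Finally, $x^+=\max(x,0)$, $0\log0=0$, and $a\asymp b$ means that $a/b$ lies between two positive constants.

\section{The discrete Laguerre operator}\label{sec:II}

The generating function $\sum_n\mu_\gamma(n)z^n=(1-z)^{-\gamma}$ gives
\be\label{eq:conv}
\sum_{i+j=n}\mu_a(i)\mu_b(j)=\mu_{a+b}(n).
\ee
Moreover, $\mu_1\equiv1$, $\mu(n)\sim n^\alpha/\Gamma(\beta)$ as $n\to\infty$, and
\be\label{eq:edge}
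(n+\beta)\mu(n)=(n+1)\mu(n+1)=\beta\mu_{\beta+1}(n).
\ee
The operator $\wt H_\alpha=\mu^{-1/2}H_\alpha\mu^{1/2}$ acts by
\[
(\tau u)_n=(n+\beta)(u_n-u_{n+1})+n(u_n-u_{n-1}),
\]
and its form is
\[
\gt[u,v]=\beta\sum_{n\ge0}\mu_{\beta+1}(n)(u_n-u_{n+1})\overline{(v_n-v_{n+1})},\qquad\gt[u]:=\gt[u,u].
\]

We use the following facts from \cite[Sections 2--5]{kos}. By Carleman's test, for every real sequence $v$ the operator $\wt H_\alpha-V$ is self-adjoint on its maximal domain, and the finitely supported sequences form a core. The semigroup $T_t$ preserves positivity and is a contraction on each $\ell^p(\mu)$. Write $(T_tu)_n=\sum_mk_t(n,m)u_m\mu(m)$ and $d_n=(1+t)^\beta k_t(n,n)$. Then, by \cite[Theorem 4.1]{kos},
\begin{align}
d_n&=\frac{t^{2n}}{(1+t)^{2n}}\sum_{k=0}^n\binom nk^2\frac{k!}{(\beta)_k}\,t^{-2k}\label{eq:d1}\\
&=\frac{1}{\mu(n)(1+t)^{2n}}\sum_{k=0}^n\binom nk\binom{n+\alpha}{k}t^{2k}\label{eq:d2}\\
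&=\Big(\frac{t-1}{t+1}\Big)^n\widehat P_n\Big(\frac{t^2+1}{t^2-1}\Big)\qquad(t\ne1),\label{eq:d3}
\end{align}
where $\widehat P_n$ is the normalized Jacobi polynomial of Appendix \ref{app}.

For $z\in[0,1)$ set
\[
\phi_t(z)=\frac{z+t(1-z)}{1+t(1-z)},\qquad\text{so that}\qquad\partial_t\phi_t=(1-\phi_t)^2.
\]

\begin{lemma}\label{lem:geo}
Let $\alpha>-1$ and $z\in[0,1)$. Then
\be\label{eq:geo}
T_te_z=(1+t(1-z))^{-\beta}e_{\phi_t(z)}.
\ee
If $u\ge0$ is finitely supported and $t>0$, then there are $C>0$ and $\rho<1$ with $T_su\le Ce_\rho$ for $0\le s\le t$. If $u$ is also nonincreasing, then so is $T_su$.
\end{lemma}

\begin{proof}
For $z>0$ we have $(\tau e_z)_n=\big(\beta(1-z)-n(1-z)^2/z\big)z^n$. Hence the right-hand side of \eqref{eq:geo} solves the heat equation in $\ell^2(\mu)$ with initial value $e_z$. This proves \eqref{eq:geo}, the case $z=0$ following by continuity. The second claim follows from $u\le Ce_{1/2}$, with $\rho=\phi_t(1/2)$.

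Let $(Du)_n=u_n-u_{n+1}$, and let $T_s'$ be the semigroup with parameter $\alpha+1$. Since $De_z=(1-z)e_z$ and $1-\phi_s(z)=(1-z)/(1+s(1-z))$, formula \eqref{eq:geo} gives $DT_se_z=T_s'De_z$. Comparing powers of $z$, we get $DT_su=T_s'Du$ for finitely supported $u$. As $T_s'$ preserves positivity, the last claim follows.
\end{proof}

\section{The quadratic form}\label{sec:III}

A sequence $f\ge0$ will be called a \emph{$\gamma$-density} if it decays exponentially and $\sum_n\mu_\gamma(n)f_n=1$. Its entropy is
\[
S_\gamma(f)=-\sum_{n\ge0}\mu_\gamma(n)f_n\log f_n.
\]
Let $h(x)=-x\log x-(1-x)\log(1-x)$. The next lemma is a version of Han's inequality \cite{han} in which the number of variables need not be an integer.

\begin{lemma}\label{lem:han}
Let $\gamma\ge1$, let $g$ be a $\gamma$-density, and put $G_n=\sum_{k\ge n}g_k$ and
\[
\Delta=\sum_{n:\,G_n>0}\mu_\gamma(n)\,G_n\,h(G_{n+1}/G_n).
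\]
Then $\gamma\Delta\le S_\gamma(g)$ and $(\gamma-1)\Delta\le S_{\gamma-1}(G)$.
\end{lemma}

\begin{proof}
For $0\le a\le\gamma$ define $g^{[a]}_n=\sum_{k\ge0}\mu_{\gamma-a}(k)g_{n+k}$. Then $g^{[\gamma]}=g$, $g^{[\gamma-1]}=G$ and $g^{[0]}_0=1$. By \eqref{eq:conv},
\be\label{eq:marg}
\sum_{i\ge0}\mu_b(i)\,g^{[a+b]}_{n+i}=g^{[a]}_n,\qquad a+b\le\gamma.
\ee
In particular, $g^{[a]}$ is an $a$-density. Its exponential decay is uniform in $a$. Hence $s(a):=S_a(g^{[a]})$ is continuous on $[0,\gamma]$, and $s(0)=0$.

Let $a\ge0$, $b>0$ and $a+2b\le\gamma$. On $\Z_{\ge0}^3$ consider
\begin{align*}
\pi(i,j,k)&=\mu_b(i)\mu_a(j)\mu_b(k)\,g^{[a+2b]}_{i+j+k},\\
\pi'(i,j,k)&=\mu_b(i)\mu_a(j)\mu_b(k)\,g^{[a+b]}_{i+j}\,g^{[a+b]}_{j+k}\big/g^{[a]}_j,
\end{align*}
where $0/0=0$. By \eqref{eq:conv} and \eqref{eq:marg}, both are probability distributions, $\pi'>0$ wherever $\pi>0$, and
\[
\sum\pi\log(\pi/\pi')=2s(a+b)-s(a)-s(a+2b).
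\]
The left-hand side is nonnegative by Jensen's inequality. Thus $s$ is concave, and therefore
\be\label{eq:conc}
\gamma\,s(\gamma-1)\ge(\gamma-1)\,s(\gamma).
\ee

Finally, $G_nh(G_{n+1}/G_n)=-g_n\log g_n+G_n\log G_n-G_{n+1}\log G_{n+1}$. Summation by parts, with $\mu_\gamma(n)-\mu_\gamma(n-1)=\mu_{\gamma-1}(n)$, gives $\Delta=s(\gamma)-s(\gamma-1)$. Each of the two claims is now equivalent to \eqref{eq:conc}.
\end{proof}

For $z,w\in(0,1)$ define
\be\label{eq:thetalambda}
\theta=\frac{\log z}{\log(zw)},\qquad
\lambda=\frac{1}{|\log(zw)|}\Big(\theta\frac{(1-w)^2}{w}+(1-\theta)\frac{(1-z)^2}{z}\Big),
\ee
and let
\[
\psi(a,b)=(a^\theta-b^\theta)(a^{1-\theta}-b^{1-\theta}),\qquad J(x)=\frac{\lambda h(x)+\psi(1,x)}{1-x}.
\]

\begin{lemma}\label{lem:J}
The minimum of $J$ on $[0,1)$ is $c(z,w):=J(zw)$.
\end{lemma}

\begin{proof}
In the variable $N=x/(1-x)$,
\begin{multline*}
J=\lambda\big((N+1)\log(N+1)-N\log N\big)\\
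+2N+1-N^\theta(N+1)^{1-\theta}-N^{1-\theta}(N+1)^\theta.
\end{multline*}
Writing $x=\E^{-y}$, we find $dJ/dN=y\,(\lambda-\Lambda(y))$, where
\[
\Lambda(y)=\frac{2\theta\big(\cosh((1-\theta)y)-1\big)+2(1-\theta)\big(\cosh(\theta y)-1\big)}{y}.
\]
The function $\Lambda$ is strictly increasing. Since $z=(zw)^\theta$ and $w=(zw)^{1-\theta}$, we have $\Lambda(|\log(zw)|)=\lambda$. So $J$ decreases for $x<zw$ and increases for $x>zw$.
\end{proof}

\begin{theorem}\label{thm:LS}
Let $z,w\in(0,1)$, and let $f$ be a $\beta$-density. Assume that either $\alpha\ge0$, or $\alpha>-1$ and $f$ is nonincreasing. Then
\be\label{eq:LS}
\lambda S_\beta(f)+\gt[f^\theta,f^{1-\theta}]\ge\beta\,c(z,w).
\ee
Equality holds for $f=(1-zw)^\beta e_{zw}$.
\end{theorem}

\begin{proof}
Note that $\gt[f^\theta,f^{1-\theta}]=\beta\sum_n\mu_{\beta+1}(n)\psi(f_n,f_{n+1})$. For $f=(1-x)^\beta e_x$ this equals $\beta\psi(1,x)/(1-x)$, while $S_\beta(f)=\beta h(x)/(1-x)$. This proves the statement on equality.

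Write $c=c(z,w)$. By Lemma \ref{lem:J}, $\lambda h(x)+\psi(1,x)\ge c(1-x)$ on $[0,1]$. Let $\gamma,g,G,\Delta$ be as in Lemma \ref{lem:han}. Take $x=G_{n+1}/G_n$, multiply by $\mu_\gamma(n)G_n$ and sum over $n$. As $\psi$ is homogeneous of degree one, we obtain
\be\label{eq:star}
\lambda\Delta+\sum_{n\ge0}\mu_\gamma(n)\psi(G_n,G_{n+1})\ge c\sum_{n\ge0}\mu_\gamma(n)g_n=c.
\ee

If $f$ is nonincreasing, choose $\gamma=\beta+1$ and $g_n=f_n-f_{n+1}$. Then $g$ is a $\gamma$-density and $G=f$. Lemma \ref{lem:han} gives $\beta\Delta\le S_\beta(f)$, so \eqref{eq:LS} follows from \eqref{eq:star} multiplied by $\beta$.

If $\alpha\ge0$, choose $\gamma=\beta$ and $g=f$. Again $\beta\Delta\le S_\beta(f)$. The function $\psi(a,b)=a+b-a^\theta b^{1-\theta}-a^{1-\theta}b^\theta$ is convex and homogeneous, hence subadditive. Therefore
\[
\sum_{n\ge0}\mu_\beta(n)\psi(G_n,G_{n+1})\le\sum_{n\ge0}\mu_\beta(n)\sum_{m\ge n}\psi(f_m,f_{m+1})=\sum_{m\ge0}\mu_{\beta+1}(m)\psi(f_m,f_{m+1}),
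\]
and we conclude in the same way.
\end{proof}

\section{The heat semigroup}\label{sec:IV}

In this section $1\le p<q\le\infty$ and $\nu=1/p-1/q$. Note that $p$ and $q'$ are finite.

\subsection{Geometric maximizers}

Put
\[
R(z,w)=\frac{(1-z^p)^{1/p}(1-w^{q'})^{1/q'}}{1-zw+t(1-z)(1-w)},\qquad N_{p,q}(t)=\max_{0\le z,w<1}R(z,w).
\]
With $\varepsilon=\max(1-z,1-w)$ we have $R\le p^{1/p}(q')^{1/q'}\varepsilon^\nu$. So $R$ extends continuously to $[0,1]^2$, jointly with the parameters $(1/p,1/q)$, and it vanishes if $z=1$ or $w=1$. Hence the maximum exists and is continuous in $(1/p,1/q)$.

\begin{theorem}\label{thm:pq}
Let $t>0$ and $1\le p<q\le\infty$.
\begin{itemize}
\item[(i)] If $\alpha\ge0$, then $\|T_t\|_{p\to q}=N_{p,q}(t)^{1+\alpha}$.
\item[(ii)] For every $\alpha>-1$, the supremum of $\|T_tu\|_q/\|u\|_p$ over all nonzero, nonnegative, nonincreasing $u\in\ell^p(\mu)$ equals $N_{p,q}(t)^{1+\alpha}$.
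\end{itemize}
In both cases the supremum is attained at $u=e_z$, where $(z,w)$ is any maximum point of $R$.
\end{theorem}

\begin{proof}
By \eqref{eq:geo} and H\"older's inequality,
\be\label{eq:lower}
\frac{\|T_te_z\|_q}{\|e_z\|_p}\ge\frac{\langle T_te_z,e_w\rangle}{\|e_z\|_p\|e_w\|_{q'}}=R(z,w)^\beta.
\ee
It remains to prove the upper bounds. By positivity and monotone convergence, we may assume that $u\ge0$ is nonzero and finitely supported, and nonincreasing in case (ii). By continuity in the exponents, we may also assume that $1<p<q<\infty$.

Let $(z,w)$ maximize $R$. The denominator of $R$ equals $(1+t(1-w))(1-z\phi_t(w))$, and so
\[
\partial_z\log R=\frac{\phi_t(w)}{1-z\phi_t(w)}-\frac{z^{p-1}}{1-z^p}.
\]
This is positive at $z=0$, and it vanishes only if $\phi_t(w)=z^{p-1}$. The same argument applies to $w$. Hence $z,w\in(0,1)$ and
\be\label{eq:crit}
\phi_t(w)=z^{p-1},\qquad\phi_t(z)=w^{q'-1}.
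\ee
The second relation means that equality holds in \eqref{eq:lower}.

For $0\le s\le t$ let $z_s=\phi_s(z)$ and $w_s=\phi_{t-s}(w)$. Define $\theta(s)$ and $\lambda(s)$ by \eqref{eq:thetalambda} with $(z_s,w_s)$ in place of $(z,w)$. By \eqref{eq:crit}, $\theta(0)=1/p$ and $\theta(t)=1/q$. Since $z_s'=(1-z_s)^2$ and $w_s'=-(1-w_s)^2$, differentiation gives
\[
\theta'(s)=-\lambda(s).
\]
Put $r=1/\theta(s)\in[p,q]$, $u_s=T_su$ and $f=u_s^r/\|u_s\|_r^r$. By Lemma \ref{lem:geo}, $u_s$ and $\partial_su_s=-\tau u_s$ decay exponentially in $n$, uniformly in $s$. We may therefore differentiate termwise and sum by parts. As $r'/r^2=\lambda$, this yields
\be\label{eq:gross}
\frac{d}{ds}\log\|u_s\|_r=-\lambda S_\beta(f)-\gt[f^\theta,f^{1-\theta}]\le-\beta\,c(z_s,w_s).
\ee
The inequality is Theorem \ref{thm:LS}; in case (ii), $f$ is nonincreasing by Lemma \ref{lem:geo}.

The same computation applies to $u=e_z$. Then $f$ is a multiple of $e_{z_s}^r=e_{z_sw_s}$, so equality holds in \eqref{eq:gross} for all $s$. Integrating over $[0,t]$, we obtain
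\[
\frac{\|T_tu\|_q}{\|u\|_p}\le\frac{\|T_te_z\|_q}{\|e_z\|_p}=N_{p,q}(t)^\beta.\qedhere
\]
\end{proof}

\begin{remark}
For $p=1$ the maximum of $R$ is attained at $z=0$. This gives $N_{1,q}(t)=((1+t)^q-t^q)^{-1/q}$ for $q<\infty$, and $N_{1,\infty}(t)=(1+t)^{-1}$. The latter recovers \eqref{eq:kos}.
\end{remark}

\subsection{Negative parameters}

Below, $I_0$ is the modified Bessel function.

\begin{theorem}\label{thm:neg}
Let $-1/2\le\alpha<0$ and $t_\alpha=\frac{|\alpha|}{2(1+\alpha)}$.
\begin{itemize}
\item[(i)] $\|T_t\|_{1\to\infty}=(1+t)^{-1-\alpha}$ if and only if $t\ge t_\alpha$.
\item[(ii)] If $0<t<t_\alpha$, then the sequence \eqref{eq:d1} has a first index $n(t)$ such that $d_{n(t)+1}\le d_{n(t)}$. Moreover, $n(t)\ge1$ and
\[
\|T_t\|_{1\to\infty}=(1+t)^{-1-\alpha}d_{n(t)}.
\]
\item[(iii)] $\displaystyle\lim_{t\downarrow0}t^{-\alpha}\|T_t\|_{1\to\infty}=\Gamma(1+\alpha)\max_{x>0}x^{-\alpha}\E^{-2x}I_0(2x)$.
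\end{itemize}
\end{theorem}

\begin{proof}
The kernel is positive semidefinite, so $k_t(n,m)^2\le k_t(n,n)k_t(m,m)$. Hence
\[
\|T_t\|_{1\to\infty}=(1+t)^{-\beta}\sup_nd_n.
\]
We have $d_0=1$ and $d_1=(t^2+1/\beta)/(1+t)^2$. Thus $d_1\le d_0$ if and only if $t\ge t_\alpha$. Note also that $t_\alpha\le1/2$.

Suppose first that $t\ge1$. Since $\beta\ge1/2$, for $0\le k\le n$ we have
\[
\binom nk^2\frac{k!}{(\beta)_k}\le\binom nk^2\frac{k!}{(1/2)_k}=\frac{1}{(2k)!}\prod_{j=0}^{k-1}(2n-2j)^2\le\binom{2n+1}{2k}.
\]
The last term equals $\binom{2n}{2k}+\binom{2n}{2k-1}$, and $t^{-2k}\le t^{-(2k-1)}$. So the sum in \eqref{eq:d1} is at most $(1+1/t)^{2n}$, that is, $d_n\le1$.

Now let $0<t<1$, so that $\xi=(t-1)/(t+1)\in(-1,0)$. The argument of $\widehat P_n$ in \eqref{eq:d3} is $(\xi+\xi^{-1})/2$. For $n\ge1$ the recurrence \eqref{eq:rec} therefore gives
\[
\tfrac12(1+\xi^2)\,d_n=a_nd_{n+1}+\xi(1-a_n-c_n)d_n+\xi^2c_nd_{n-1}.
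\]
Equivalently,
\be\label{eq:diff}
a_n(d_{n+1}-d_n)=\xi^2c_n(d_n-d_{n-1})-Q_nd_n,
\ee
where $Q_n=(1-\xi)\big((a_n-\frac12)+\xi(\frac12-c_n)\big)$. By \eqref{eq:ac}, with $m=2n+\beta$,
\[
Q_n=\frac{1-\xi}{2m}\Big((2\alpha+1)(1+\xi)+\frac{\alpha^2}{m+1}-\frac{\alpha^2\xi}{m-1}\Big)\ge\frac{\alpha^2}{2m(m+1)}>0.
\]
Hence $d_n\le d_{n-1}$ implies $d_{n+1}<d_n$.

The sequence $(d_n)$ cannot be strictly increasing. Otherwise, since $\xi^2c_n/a_n\to\xi^2<1$, \eqref{eq:diff} would force $d_n-d_{n-1}$ to decay exponentially. But \eqref{eq:diff} would also give $\xi^2c_n(d_n-d_{n-1})>Q_n$, which is a contradiction. Thus $(d_n)$ increases up to a finite index $n(t)$ and is nonincreasing afterwards. This proves (i) and (ii).

For (iii), let $t\to0$ and $nt\to x>0$. The terms of the sum in \eqref{eq:d2} converge to $x^{2k}/k!^2$ and are bounded by $(nt)^{2k}/k!^2$. Therefore
\be\label{eq:scal}
t^{-\alpha}d_n\to\varphi(x):=\Gamma(\beta)\,x^{-\alpha}\E^{-2x}I_0(2x).
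\ee
We have $\varphi(0+)=0$, and $\E^{-2x}I_0(2x)=(4\pi x)^{-1/2}\big(1+\frac1{16x}+O(x^{-2})\big)$ as $x\to\infty$. So $\varphi$ has a finite limit at infinity and takes values above this limit. Consequently it has a maximum point $x_*$, and there are $0<x_1<x_*<x_2$ with $\varphi(x_1),\varphi(x_2)<\varphi(x_*)$. By \eqref{eq:scal} and the unimodality of $(d_n)$, we get $\lfloor x_1/t\rfloor\le n(t)\le\lfloor x_2/t\rfloor$ for small $t$. Applying \eqref{eq:scal} along subsequences on which $tn(t)$ converges, we find $\limsup t^{-\alpha}d_{n(t)}\le\varphi(x_*)$. The opposite bound follows from $d_{n(t)}\ge d_{\lfloor x_*/t\rfloor}$.
\end{proof}

\begin{theorem}\label{thm:order}
Let $1\le p<q\le\infty$. If $-1<\alpha<-1/2$, then $\|T_t\|_{p\to q}=\infty$ for all $t>0$. If $-1/2\le\alpha<0$, then
\[
\|T_t\|_{p\to q}\asymp\begin{cases}t^{\alpha\nu},&0<t\le1,\\ t^{-(1+\alpha)\nu},&t\ge1.\end{cases}
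\]
In particular, \eqref{eq:main} holds for all $t>0$ if and only if $\alpha\ge0$.
\end{theorem}

\begin{proof}
For finitely supported $u\ne0$, the spectral theorem and Jensen's inequality give
\be\label{eq:jensen}
\|T_t\|_{p\to q}\ge\frac{\langle T_tu,u\rangle}{\|u\|_p\|u\|_{q'}}\ge\frac{\|u\|_2^2}{\|u\|_p\|u\|_{q'}}\exp\Big(-\frac{t\,\gt[u]}{\|u\|_2^2}\Big).
\ee
Take $u_n=(1-|n-M^2|/M)^+$ with a large integer $M$. Then $\gt[u]\asymp M^{2\alpha+1}$, and $\|u\|_r^r\asymp M^{2\alpha+1}$ for each fixed finite $r$. The right-hand side of \eqref{eq:jensen} is thus of order $M^{-(2\alpha+1)\nu}$, which is unbounded if $\alpha<-1/2$.

Let $-1/2\le\alpha<0$. Since $T_t$ is a contraction on every $\ell^r(\mu)$, the Riesz--Thorin theorem gives $\|T_t\|_{p\to q}\le\|T_t\|_{1\to\infty}^\nu$. As $\|T_t\|_{1\to\infty}$ is nonincreasing in $t$, the upper bounds follow from Theorem \ref{thm:neg}. For $t\le1$ take $u=\delta_n$ with $n=\lceil1/t\rceil$ in \eqref{eq:jensen}. This gives the lower bound $\mu(n)^{-\nu}\E^{-t(2n+\beta)}\asymp t^{\alpha\nu}$. For $t\ge1$ use \eqref{eq:lower} with $z=w=1-1/t$, for which $R(z,w)\ge t^{-\nu}/3$.

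Finally, $N_{p,q}(t)\le1$, since for $\alpha=0$ it equals $\|T_t\|_{p\to q}\le\|T_t\|_{p\to p}$. So \eqref{eq:main} fails for small $t$ whenever $\alpha<0$.
\end{proof}

\begin{remark}\label{rem:open}
Let $-1/2\le\alpha<0$. Since $\|T_t\|_{1\to2}^2=\|T_t\|_{2\to\infty}^2=\|T_{2t}\|_{1\to\infty}$, Theorem \ref{thm:neg} gives these two norms as well. For the remaining pairs $p<q$ we do not know whether \eqref{eq:main} holds for large $t$ without the monotonicity assumption of Theorem \ref{thm:pq}(ii).
\end{remark}

\section{Eigenvalue estimates}\label{sec:V}

From now on $\alpha>0$. We set
\[
K=\frac{(\alpha\beta)^\beta\,\Gamma(\beta)}{\Gamma(2\beta)},
\]
which is the reciprocal of the constant in \eqref{eq:introCLR}.

\subsection{A positivity criterion}

For $n\ge0$ and $c\in[0,\infty]$ let
\[
x_n(c)=\frac{n+\beta}{n+\beta+c},\qquad y_n(c)=\frac{n}{n+c},\qquad b_n(c)=x_n(c)-y_n(c),
\]
with $y_0\equiv0$ and $x_n(\infty)=y_n(\infty)=0$. For $0<c<\infty$,
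\[
b_n(c)=\frac{\beta c}{(n+c)(n+\beta+c)}.
\]
The sequence $u_n=(c+1)_n/(c+\beta)_n$ solves $\tau u=\alpha b(c)u$. It is a discrete substitute for the Bliss extremal $(1+x/c)^{-\alpha}$. Define
\[
A_n(c)=\beta\mu(n)\int_c^\infty b_n(s)^\alpha|x_n'(s)|\,ds,\qquad B_n(c)=\beta\mu(n)\int_c^\infty b_n(s)^\alpha|y_n'(s)|\,ds.
\]

\begin{lemma}\label{lem:field}
Let $n\ge0$.
\begin{itemize}
\item[(i)] $A_n(c)-B_n(c')\le\mu(n)\big((x_n(c)-y_n(c'))^+\big)^\beta$ for all $c,c'\in[0,\infty]$.
\item[(ii)] The function $\varepsilon_n(c):=A_n(c)-B_{n+1}(c)$ is positive and decreasing on $[0,\infty)$, and $\varepsilon_n(\infty)=0$.
\item[(iii)] $A_n(0)=A_{n+1}(0)+\varepsilon_n(0)$ and $A_n(0)>\alpha^{-\beta}K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $b_n'=|y_n'|-|x_n'|$, we have
\be\label{eq:AB}
A_n(c)-B_n(c)=\mu(n)b_n(c)^\beta.
\ee
So equality holds in (i) for $c=c'$. The derivative with respect to $c$ of the right-hand side minus the left-hand side is
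\[
\beta\mu(n)|x_n'(c)|\Big(b_n(c)^\alpha-\big((x_n(c)-y_n(c'))^+\big)^\alpha\Big).
\]
As $y_n$ is nonincreasing, this is nonpositive for $c<c'$ and nonnegative for $c>c'$.

(ii) We show that the integrand of $A_n$ exceeds that of $B_{n+1}$. Put $r=n+1+s>1$. By \eqref{eq:edge}, the ratio of the two integrands is
\[
\Big(\frac{b_n(s)}{b_{n+1}(s)}\Big)^\alpha\Big(\frac{r}{r+\alpha}\Big)^2=\Big(\frac{r}{r-1}\cdot\frac{r+\alpha+1}{r+\alpha}\Big)^\alpha\Big(\frac{r}{r+\alpha}\Big)^2.
\]
It is larger than $1$, because the convexity of $1/x$ gives
\[
\int_{r-1}^{r}\frac{dx}{x}+\int_{r+\alpha}^{r+\alpha+1}\frac{dx}{x}>\frac1{r-\frac12}+\frac1{r+\alpha+\frac12}>\frac1r+\frac1{r+\alpha}>\frac2\alpha\int_r^{r+\alpha}\frac{dx}{x}.
\]

(iii) Since $b_{n+1}(0)=0$, \eqref{eq:AB} gives $B_{n+1}(0)=A_{n+1}(0)$. This proves the identity and shows that $A_n(0)$ is strictly decreasing in $n$. Substituting $s=nx$ and using dominated convergence, we get
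\begin{align*}
A_n(0)&=\beta^\beta(n+\beta)\mu(n)\int_0^\infty\frac{s^\alpha\,ds}{(n+s)^\alpha(n+\beta+s)^{\alpha+2}}\\
&\longrightarrow\frac{\beta^\beta}{\Gamma(\beta)}\int_0^\infty\frac{x^\alpha\,dx}{(1+x)^{2\beta}}=\alpha^{-\beta}K.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:pos}
Let $v\ge0$, $v\not\equiv0$, and $\sum_n\mu(n)v_n^\beta\le K$. Then there is $\delta>0$ such that
\[
\gt[f]\ge(1+\delta)\sum_{n\ge0}\mu(n)v_n|f_n|^2
\]
for all finitely supported $f$.
\end{lemma}

\begin{proof}
Let $j$ be the first index with $v_j>0$, and define $c_*\in[0,\infty)$ by $x_j(c_*)=\min(1,v_j/\alpha)$. Choose $\delta>0$ so small that $\wt v=(1+\delta)v$ satisfies
\be\label{eq:small}
\alpha^{-\beta}\sum_{n\ge0}\mu(n)\wt v_n^{\,\beta}<\alpha^{-\beta}K+\varepsilon_j(c_*).
\ee
Each $x_n$ maps $[0,\infty]$ bijectively onto $[0,1]$. So we can define $c_n\in[0,\infty]$ recursively by $c_{-1}=\infty$ and
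\be\label{eq:ric}
x_n(c_n)=\min\big(1,\ y_n(c_{n-1})+\wt v_n/\alpha\big).
\ee
Then $c_n=\infty$ for $n<j$, and $c_j\le c_*$. By Lemma \ref{lem:field}(i),
\[
\alpha^{-\beta}\mu(n)\wt v_n^{\,\beta}\ge A_n(c_n)-B_n(c_{n-1}).
\]
Since $B_0=0$, summation gives
\[
\alpha^{-\beta}\sum_{n=0}^M\mu(n)\wt v_n^{\,\beta}\ge A_M(c_M)+\sum_{n=0}^{M-1}\varepsilon_n(c_n).
\]
Suppose that $c_M=0$ for some $M$. Then $M\ge j$. The right-hand side is at least $A_M(0)+\varepsilon_j(c_j)$ if $M>j$, and at least $A_{j+1}(0)+\varepsilon_j(0)$ if $M=j$. By Lemma \ref{lem:field}(ii) and (iii), both cases contradict \eqref{eq:small}.

Thus $c_n>0$ for all $n$, and \eqref{eq:ric} reads $\wt v_n=\alpha x_n(c_n)-\alpha y_n(c_{n-1})$. Define a positive sequence $u$ by $u_0=1$ and
\[
\frac{u_{n+1}}{u_n}=\frac{n+1+c_n}{n+\beta+c_n},
\]
where the ratio is $1$ if $c_n=\infty$. Then $(\tau u)_n/u_n=\alpha x_n(c_n)-\alpha y_n(c_{n-1})=\wt v_n$. Summation by parts now gives the ground state representation
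\[
\gt[f]-\sum_{n\ge0}\mu(n)\wt v_n|f_n|^2=\beta\sum_{n\ge0}\mu_{\beta+1}(n)\,u_nu_{n+1}\Big|\frac{f_n}{u_n}-\frac{f_{n+1}}{u_{n+1}}\Big|^2\ge0.\qedhere
\]
\end{proof}

\subsection{The Sobolev inequality}

\begin{theorem}\label{thm:Sob}
Let $\alpha>0$. If $u\ne0$, $u_n\to0$ and $\gt[u]<\infty$, then
\be\label{eq:Sob}
\Big(\sum_{n\ge0}|u_n|^{2+\frac2\alpha}\frac{(\alpha+1)_n}{n!}\Big)^{\frac{\alpha}{\alpha+1}}<K^{-\frac1{\alpha+1}}\sum_{n\ge0}\frac{(\alpha+1)_{n+1}}{n!}|u_n-u_{n+1}|^2.
\ee
The constant is optimal, even among finitely supported sequences that vanish on any prescribed finite set.
\end{theorem}

\begin{proof}
Let $r=2\beta/\alpha$, so that \eqref{eq:Sob} reads $K^{1/\beta}\|u\|_r^2<\gt[u]$. If $\|u\|_r<\infty$, then the potential $v=K^{1/\beta}(|u|/\|u\|_r)^{2/\alpha}$ satisfies
\be\label{eq:dual}
\sum_n\mu(n)v_n^\beta=K,\qquad\sum_n\mu(n)v_n|u_n|^2=K^{1/\beta}\|u\|_r^2.
\ee
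Hence Lemma \ref{lem:pos} proves \eqref{eq:Sob} for finitely supported $u$. In general, for $\eta>0$ the sequence $f^\eta=(|u|-\eta)^+$ is finitely supported, and $\gt[f^\eta]\le\gt[u]$. Letting $\eta\downarrow0$, we see first that $\|u\|_r<\infty$. We then apply Lemma \ref{lem:pos} to $f^\eta$ with the fixed potential $v$ built from $u$. In the limit this gives $\gt[u]\ge(1+\delta)K^{1/\beta}\|u\|_r^2$.

To prove optimality, let $0\ne U\in C_c^\infty(0,\infty)$ and $u_n=U(n/L)$. By convergence of Riemann sums,
\be\label{eq:cont}
\lim_{L\to\infty}\frac{\gt[u]}{\|u\|_r^2}=\Gamma(\beta)^{-1/\beta}\,\frac{\int_0^\infty|U'|^2x^\beta\,dx}{\big(\int_0^\infty|U|^rx^\alpha\,dx\big)^{\alpha/\beta}}.
\ee
For $U=(1+x)^{-\alpha}$ the upper integral is $\alpha\beta\,\Gamma(\beta)^2/\Gamma(2\beta)$ and the lower one is $\Gamma(\beta)^2/\Gamma(2\beta)$. The right-hand side of \eqref{eq:cont} then equals $K^{1/\beta}$. Cutting this function off smoothly at the scales $\eta$ and $1/\eta$ changes both integrals by $O(\eta^\alpha)$. So $K^{1/\beta}$ is approached by finitely supported sequences whose supports move to infinity.
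\end{proof}

\subsection{The CLR bound}

Let $\kappa_-(H_\alpha-V)$ denote the dimension of the negative spectral subspace of $H_\alpha-V$.

\begin{theorem}\label{thm:CLR}
Let $\alpha>0$, and let $v$ be a real sequence such that
\[
0<W(v):=\sum_{n\ge0}\mu(n)(v_n^+)^{1+\alpha}<\infty.
\]
Then $\kappa_-(H_\alpha-V)<W(v)/K$. Moreover, for every integer $k\ge1$,
\[
\inf\{W(v):\kappa_-(H_\alpha-V)\ge k\}=kK.
\]
\end{theorem}

\begin{proof}
We work with the unitarily equivalent operator $\wt H_\alpha-V$. Suppose that $\kappa_-\ge k\ge1$. Since the finitely supported sequences form a core, the compression of $\wt H_\alpha-V$ to some interval $\{0,\dots,M\}$ has at least $k$ negative eigenvalues. Let $E<0$ be the $k$-th lowest, and let $f$ be a real eigenvector, extended by zero. By the oscillation theorem for Jacobi matrices \cite[Chapter 4]{tes}, $f$ has $k-1$ sign changes. Hence there are $k$ disjoint maximal intervals $X$ on which $f$ has a constant strict sign.

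Let $f_X$ be the restriction of $f$ to such an interval. At the neighbors of $X$, the sequence $f$ vanishes or has the opposite sign, so $\gt[f-f_X,f_X]\ge0$. Therefore
\[
\gt[f_X]-\langle Vf_X,f_X\rangle\le\gt[f,f_X]-\langle Vf,f_X\rangle=E\|f_X\|_2^2<0.
\]
With $r=2\beta/\alpha$, Theorem \ref{thm:Sob} and H\"older's inequality give
\[
K^{1/\beta}\|f_X\|_r^2<\langle Vf_X,f_X\rangle\le\Big(\sum_{n\in X}\mu(n)(v_n^+)^\beta\Big)^{1/\beta}\|f_X\|_r^2.
\]
Summing over the intervals, we get $W(v)>kK$. This proves the bound.

Conversely, let $\eta>0$. By Theorem \ref{thm:Sob} there are finitely supported sequences $u^{(1)},\dots,u^{(k)}$, with supports at mutual distance at least $2$, such that
\[
\gt[u^{(i)}]<(K+\eta)^{1/\beta}\|u^{(i)}\|_r^2.
\]
Put $v=(K+\eta)^{1/\beta}\sum_i(|u^{(i)}|/\|u^{(i)}\|_r)^{2/\alpha}$. As in \eqref{eq:dual}, $W(v)=k(K+\eta)$, and the form of $\wt H_\alpha-V$ is negative definite on the span of the $u^{(i)}$. Hence $\kappa_-\ge k$.
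\end{proof}

\begin{remark}
In the notation of \cite[Remark 5.5]{kos}, the optimal constants are $C(\alpha)=C_1(\alpha)^{1+\alpha}=1/K$. By \eqref{eq:cont} they coincide with those of the continuous radial problem in dimension $2\alpha+2$ \cite{bli,gmgt}. For example, $\kappa_-(H_1-V)\le\frac32\sum_{n\ge0}(n+1)(v_n^+)^2$, and $3/2$ cannot be lowered.
\end{remark}

\appendix

\section{Jacobi polynomials}\label{app}

Let $\widehat P_n(x)=P_n^{(\alpha,0)}(x)/P_n^{(\alpha,0)}(1)$, where $P_n^{(\alpha,0)}(1)=\mu(n)$. In this normalization the three-term recurrence \cite[(4.5.1)]{sz} reads
\be\label{eq:rec}
x\widehat P_n(x)=a_n\widehat P_{n+1}(x)+(1-a_n-c_n)\widehat P_n(x)+c_n\widehat P_{n-1}(x),\qquad n\ge1.
\ee
Here, with $m=2n+\beta>2$,
\[
a_n=\frac{2(n+\beta)^2}{m(m+1)},\qquad c_n=\frac{2n^2}{m(m-1)}.
\]
Substituting $2n=m-\beta$ and $\beta^2=2\alpha+1+\alpha^2$, we obtain
\be\label{eq:ac}
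a_n-\frac12=\frac1{2m}\Big(2\alpha+1+\frac{\alpha^2}{m+1}\Big),\qquad\frac12-c_n=\frac1{2m}\Big(2\alpha+1-\frac{\alpha^2}{m-1}\Big).
\ee

\end{document}
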